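# Exact asymptotics for the tangential speed of parabolic self-maps and semigroups of the disc

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cordella proved that the tangential speed of a parabolic semigroup satisfies $v^T(t)\le\frac12\log t+O(1)$. We replace this bound by asymptotic formulas, valid for semigroups and for the iterates of arbitrary parabolic self-maps. For positive hyperbolic step we determine $v^T$ up to $o(1)$, with no regularity assumptions. For arbitrary step we give a Euclidean formula whose error is bounded above, and is bounded in absolute value in logarithmic mean. We also characterize the systems that attain Cordella's bound. The discrete case rests on showing that every orbit of a parabolic self-map $f$ of the half-plane is asymptotic to a trajectory of the vector field $f(z)-z$.

## 1. Introduction

### Setting

Map the disc onto the upper half-plane $\mathbb H$, sending $0$ to $i$ and the Denjoy–Wolff point to $\infty$. Let $k$ be the hyperbolic distance, with density $|dz|/(2\operatorname{Im}z)$. Consider holomorphic functions $p\not\equiv0$ on $\mathbb H$ with
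$$\operatorname{Im}p\ge0,\qquad p(iy)/y\to0\quad(y\to\infty).$$
Such functions have no zeros. The parabolic self-maps are exactly the maps $f=\mathrm{id}+p$. By the Berkson–Porta formula, the parabolic semigroups are exactly the flows $(\psi_t)$ of $\dot z=p(z)$. We call either one a *parabolic system*.

Write $z_t=x_t+iy_t$ for the orbit of $i$, with $t=n\in\mathbb N$ for a map. Then $y_t$ is nondecreasing. Bracci's tangential speed [Br] is the distance $v^T(t)$ from $z_t$ to the imaginary axis. His orthogonal speed $v^o(t)$ is the distance from $i$ to the projection of $z_t$ on that axis. Thus
$$\sinh 2v^T(t)=\frac{|x_t|}{y_t},\qquad \cosh 2v^T(t)=\frac{|z_t|}{y_t},\qquad v^o(t)=\tfrac12\log|z_t|.$$
Put $b=\lim_{t\to\infty}2\sinh k(z_t,z_{t+1})$. The system has *positive hyperbolic step* if $b>0$, and *zero step* otherwise. This alternative does not depend on the initial point.

For both kinds of system set
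$$H(z)=\int_i^z\frac{d\zeta}{p(\zeta)},\qquad \Omega=H(\mathbb H).$$
These are the Koenigs function and Koenigs domain of the flow of $p$.

### Previous results

The best general upper bound I know of is Cordella's [Co1], conjectured in [Br]: every parabolic semigroup satisfies
$$\limsup_{t\to\infty}\big[v^T(t)-\tfrac12\log t\big]<\infty. \tag{1}$$
The following complements are known.

* The bracket need not be bounded below, even for positive step (Zarvalis [Z]; see also [Co1]). Special families of domains are treated in [Co1, BCK], and generators with power expansions in [EJ].
* The bracket is bounded for semigroups of finite shift (Cordella [Co2]). That proof shows that positive step and a sector in $\Omega$ suffice.
* Bracci, Contreras, Díaz-Madrigal, Gaussier and Zimmer [BCDGZ] estimate the distance from an orbit to an explicit quasi-geodesic. They deduce that $v^T$ is bounded along a sequence of times exactly when the ratio $\Delta/\delta$ defined below is.
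* Bracci–Roth [BR] and Christodoulou–Zarvalis [ChZ] transfer slopes from semigroups to maps, using a semigroup on a subdomain.
* For maps there are Herglotz-measure criteria for finite shift [Cr], for the slowest orthogonal rate [CrZ], and, under additional hypotheses, for positive step [CCR]. See [I] for inner functions of positive step.

### New results

Consider the following condition, in which $\nu$ is a positive measure on $\mathbb R$:
$$\frac1{p(z)}=c+\int\frac{d\nu(u)}{z-u},\qquad c\ge0,\quad \int\frac{d\nu(u)}{1+|u|}<\infty,\quad \nu([0,\infty))<\infty. \tag{R}$$
When it holds, define
$$W(R)=cR+\int\frac{R\,d\nu(u)}{R+|u|},\qquad \Lambda(R)=\int_1^R W(r)\frac{dr}{r},\qquad \Lambda_d(R)=\int_1^R\frac{dr}{r\log(1+1/W(r))}.$$
Replacing $p$ by $p^*(z)=-\overline{p(-\bar z)}$ reflects the orbit and leaves the speeds unchanged.

**Theorem 1.** *For every parabolic self-map or semigroup the following hold.*

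(a) *$\limsup_{t\to\infty}[v^T(t)-\frac12\log t]\le\frac12\log(2b)$, with equality for automorphisms. In particular, the bracket tends to $-\infty$ if $b=0$.*

(b) *$b>0$ if and only if $p$ or $p^*$ satisfies* (R).

(c) *Suppose $p$ satisfies* (R). *Let $\rho=\Lambda^{-1}$ for a semigroup and $\rho=\Lambda_d^{-1}$ for a map. Then*
$$v^T(t)=\tfrac12\log\big(2b\,W(\rho(t))\big)+o(1),\qquad v^o(t)=\tfrac12\log\rho(t)+o(1).$$

Part (a) is elementary. The substance lies in (b) and (c), which give the exact value of the upper limit in (1).

**Corollary 2.** *Under* (R), *the cluster set of $e^{2v^T(t)}/t$ at infinity equals that of $2bW(R)/\Lambda(R)$. The difference $v^T(t)-\frac12\log t$ has a finite limit if and only if $W$ is regularly varying of some index $\gamma\in(0,1]$. The limit is then $\frac12\log(2b\gamma)$.*

The link between maps and flows is the next theorem. It does not require $f$ to be univalent.

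**Theorem 3.** *Let $f=\mathrm{id}+p$ be parabolic, and put $t_n=\operatorname{Re}H(z_n)$. Then $t_{n+1}-t_n\to1$, and*
$$\operatorname{Im}H(z_n)+\tfrac12\arg p(z_n)$$
*converges, where $\arg p\in[0,\pi]$. There are $z^*\in\mathbb H$ and $t^*\in\mathbb R$ with*
$$k\big(z_n,\psi_{t_n-t^*}(z^*)\big)\to0.$$
*Moreover, $f$ has positive step if and only if $(\psi_t)$ does.*

Our geometric formula also covers zero step. Exclude the trivial case in which $p$ is a real constant and $\Omega$ is a horizontal half-plane. Then there is $P\notin\Omega$ with $P+(0,\infty)\subset\Omega$. Following [BCDGZ], put
$$\delta^\pm(t)=\operatorname{dist}\big(P+t,\{w\notin\Omega:\pm\operatorname{Im}(w-P)\ge0\}\big),$$
$$\delta=\min(\delta^+,\delta^-),\qquad\Delta=\max(\delta^+,\delta^-).$$
For $t>0$ these functions are positive, nondecreasing, 1-Lipschitz and at most $t$.

**Theorem 4.** *For a parabolic semigroup there is $C$ such that, for $t\ge1$,*
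$$-\frac14\log\frac{\delta(t+\Delta(t))}{\delta(t)}-C\ \le\ v^T(t)-\frac12\log\frac{\Delta(t)}{\delta(t)}\ \le\ C. \tag{2}$$
*The middle term is therefore bounded if $\delta(2t)=O(\delta(t))$, and in particular if $b>0$. In every case*
$$\int_1^X\Big|v^T(t)-\frac12\log\frac{\Delta(t)}{\delta(t)}\Big|\frac{dt}t=O(\log X). \tag{3}$$
*For a map and large $n$, (2) holds for $v^T(n)$ with $t=t_n$ in the other terms.*

**Corollary 5.**

(a) *A parabolic system satisfies $v^T(t)=\frac12\log t+O(1)$ if and only if $b>0$ and $\Omega$ contains an infinite sector of positive opening.*

(b) *Up to $O(1)$, the tangential speeds of systems of positive step are exactly the functions $\frac12\log L(t)$, where $L:[0,\infty)\to(0,\infty)$ is nondecreasing, Lipschitz and unbounded.*

(c) *For every function $\omega(t)\to\infty$ there is a semigroup of zero step with $v^T(t)\ge\frac12\log t-\omega(t)$ for all large $t$.*

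As noted above, sufficiency in (a) for semigroups is essentially due to Cordella [Co2].

## 2. Preliminaries

Constants may depend on the system. We write $A\sim B$ if $A/B\to1$, and $A\asymp B$ if the ratio lies between two positive constants. Put
$$a(z)=\frac{|p(z)|}{\operatorname{Im}z},\qquad m(z)=\frac{\operatorname{Im}p(z)}{\operatorname{Im}z}.$$

**Koenigs domains** [BCD, Ch. 9]. The map $H$ is univalent and $H\circ\psi_t=H+t$. The flow has positive step exactly when $\Omega$ lies in a horizontal half-plane. Conversely, take a simply connected proper subdomain of $\mathbb C$ that contains its right translates. If its left translates fill a half-plane or the plane, then up to translation it is the Koenigs domain of a parabolic semigroup. Koebe's theorem gives
$$\frac1{2a(z)}\le\operatorname{dist}(H(z),\partial\Omega)\le\frac2{a(z)}. \tag{4}$$

**Pommerenke's theorem** [P]. For a parabolic self-map, $(z_{n+1}-z_n)/y_n$ converges to a real number. Since
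$$2\sinh k(z,w)=\frac{|z-w|}{\sqrt{\operatorname{Im}z\operatorname{Im}w}},$$
this says that
$$p(z_t)/y_t\to b\quad\text{or}\quad p(z_t)/y_t\to-b. \tag{5}$$

Statement (5) also holds for flows. Indeed, $a(z_t)$ is nonincreasing by Schwarz–Pick. Pommerenke's theorem for $\psi_1$ gives $\int_n^{n+1}m(z_t)\,dt=\log(y_{n+1}/y_n)\to0$, so $m(z_t)\to0$ by Harnack's inequality. By continuity, $p(z_t)/y_t$ has a real limit. Integration over $[n,n+1]$ shows that its modulus is $b$.

**Proof of Theorem 1(a).** Since $y_t$ is nondecreasing,
$$\frac{|x_t|}{y_t}\le\int_0^ta(z_s)\,ds\quad\text{for a flow},\qquad \frac{|x_n|}{y_n}\le\sum_{j<n}a(z_j)\quad\text{for a map}.$$
By (5), $\sinh2v^T(t)\le(b+o(1))t$. For automorphisms $p\equiv\pm b$, and $\sinh 2v^T(t)=bt$. ∎

## 3. Proof of Theorem 3

Write the Herglotz representation as
$$p(z)=\alpha+\int\Big(\frac1{u-z}-\frac u{1+u^2}\Big)d\mu(u),\qquad\alpha\in\mathbb R.$$
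Then $|p'(z)|\le\int|u-z|^{-2}d\mu=m(z)$. Set
$$a_n=a(z_n),\quad m_n=m(z_n),\quad \beta_n=\operatorname{Im}p'(z_n),\quad D_n=y_n^2\int\frac{d\mu(u)}{|u-z_n|^4}.$$
We have $y_{n+1}=(1+m_n)y_n$. By (5), $a_n\to b$ and $m_n\to0$.

The segment $I_n=[z_n,z_{n+1}]$ has length $a_ny_n$ and lies at height at least $y_n$. Hence
$$(1+a_n)^{-1}\le\frac{|w-u|}{|z_n-u|}\le1+a_n\qquad(w\in I_n,\ u\in\mathbb R). \tag{6}$$

**Step 1: $\sum a_nD_n<\infty$.** In $L^2(\mu)$ let $g=(u-z_n)^{-1}$ and $h=(u-\bar z_{n+1})^{-1}$. Then
$$\|g\|^2=m_n,\qquad\|h\|^2=m_{n+1},\qquad \frac{p(z_{n+1})}{p(z_n)}=1+\langle g,h\rangle.$$
So the numbers $s_n=|p(z_n)|/\sqrt{y_ny_{n+1}}\asymp a_n$ satisfy
$$\frac{s_{n+1}^2}{s_n^2}=\frac{|1+\langle g,h\rangle|^2}{(1+\|g\|^2)(1+\|h\|^2)}.$$
By Cauchy–Schwarz and (6), the denominator exceeds the numerator by at least
$$\|g-h\|^2=|z_n-\bar z_{n+1}|^2\int\frac{d\mu(u)}{|u-z_n|^2|u-z_{n+1}|^2}\ge\frac{D_n}C.$$
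The denominator is bounded. Therefore $a_nD_n\le C(s_n-s_{n+1})$, which is summable.

**Step 2: $\sum m_n|\beta_n|<\infty$.** We have
$$\frac{\operatorname{Im}p'(w)}{\operatorname{Im}w}=2\int\frac{u-\operatorname{Re}w}{|u-w|^4}\,d\mu(u).$$
The gradient of the integrand in $w$ has length at most $5|u-w|^{-4}$. By (6), the left side therefore varies by $O(a_nD_n/y_n)$ on $I_n$. Thus, uniformly for $0\le\tau\le1$,
$$\operatorname{Im}p'(z_n+\tau p(z_n))=(1+\tau m_n)\beta_n+O(a_nD_n). \tag{7}$$
Taking $\tau=1$ gives
$$m_n|\beta_n|\le|\beta_{n+1}|-|\beta_n|+Ca_nD_n.$$
Since $|\beta_n|\le m_n$ is bounded, Step 1 proves the claim.

**Step 3: the increments of $H$.** Put $\varepsilon_n=m_n|\beta_n|+a_nD_n$, which is summable, and
$$Q_n(\tau)=\frac{p(z_n+\tau p(z_n))}{p(z_n)}=1+\int_0^\tau p'(z_n+sp(z_n))\,ds.$$
By (6) and (7),
$$Q_n(\tau)=1+O(m_n),\qquad\operatorname{Im}Q_n(\tau)=\tau\beta_n+O(\varepsilon_n).$$
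It follows that $H(z_{n+1})-H(z_n)=\int_0^1d\tau/Q_n(\tau)\to1$. For large $n$ it also follows that
$$\operatorname{Im}H(z_{n+1})-\operatorname{Im}H(z_n)=-\tfrac12\beta_n+O(\varepsilon_n),$$
$$\arg p(z_{n+1})-\arg p(z_n)=\operatorname{Arg}Q_n(1)=\beta_n+O(\varepsilon_n).$$
Hence $\operatorname{Im}H(z_n)+\frac12\arg p(z_n)$ converges. In particular, $\operatorname{Im}H(z_n)$ is bounded.

The expression $H+\frac12\log p$ is the classical formal approximation to a Fatou coordinate. Steps 1 and 2 justify its imaginary part without any boundary regularity.

**Step 4: the trajectory.** Suppose $b=0$. By (4), $\operatorname{dist}(H(z_n),\partial\Omega)\to\infty$, while $H(z_n)-t_n$ is bounded. So $k_\Omega(H(z_n),t_n)\to0$, and we take $z^*=i$, $t^*=0$. Also $\operatorname{dist}(t_n,\partial\Omega)\to\infty$, so the flow has zero step.

Suppose $b>0$. By (5), $\arg p(z_n)$ converges, so $\operatorname{Im}H(z_n)$ has a limit $\eta$. By (4), $\operatorname{dist}(H(z_n),\partial\Omega)\asymp1$. Thus $t_n+i\eta\in\Omega$ for all $n\ge N$, say, and $k_\Omega(H(z_n),t_n+i\eta)\to0$. Take $t^*=t_N$ and $z^*=H^{-1}(t_N+i\eta)$. Since $\operatorname{dist}(t_n+i\eta,\partial\Omega)$ is bounded, (4) shows that the flow has positive step. ∎

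## 4. Proof of Theorem 1(b)

By Theorem 3, for either kind of system, $b>0$ exactly when $\operatorname{Im}H$ is bounded below or above. Passing to $p^*$ replaces $H$ by $\overline{H(-\bar z)}$. So it suffices to show that (R) holds exactly when $\operatorname{Im}H$ is bounded below.

The two conditions on $\nu$ in (R) are together equivalent to $\int\arg(i-u)\,d\nu(u)<\infty$. If (R) holds, comparison of gradients gives
$$\operatorname{Im}H(z)=\text{const}+c\operatorname{Im}z+\int\arg(z-u)\,d\nu(u), \tag{8}$$
which is bounded below.

Conversely, suppose $U=\operatorname{Im}H+C$ is positive. Then $U(x+iy)$ is $cy$, with $c\ge0$, plus the Poisson integral of the vague limit of $U(x+iy)\,dx$ as $y\downarrow0$. Since $U_x=\operatorname{Im}(1/p)\le0$, this limit measure has nonpositive distributional derivative. It therefore has a nonnegative nonincreasing density, which we write as $c_0+\pi\nu((x,\infty))$.

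The Poisson integral of $\pi\mathbf 1_{(-\infty,u)}$ is $\arg(z-u)$. Tonelli's theorem gives (8), with a finite integral. Differentiating gives (R). ∎

## 5. Proof of Theorem 1(c) and Corollary 2

Assume (R). The function $W$ is positive and nondecreasing, and $W(R)/R$ is nonincreasing. Write
$$z_t=R_te^{i\theta_t},\qquad S_t=R_t/y_t,\qquad W_t=W(R_t).$$

**Step 1: the direction.** Since $b>0$, summing or integrating (5) gives $|x_t|\to\infty$ and $y_t=o(|x_t|)$. Eventually $x_t$ has the sign of the limit in (5). For fixed real $u$, the quantity $y_t/|z_t-u|$ is at most $1$ and tends to $0$.

Suppose the limit in (5) is $-b$. Since $\operatorname{Im}H(z_t)$ is bounded, (8) shows that $\nu([x_t,\infty))$ is bounded. Hence $\nu$ is finite. Dominated convergence then gives $y_t/p(z_t)=cy_t+o(1)$, which cannot tend to $-1/b$. Consequently
$$p(z_t)/y_t\to b,\qquad\theta_t\to0,\qquad S_t\to\infty.$$

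**Step 2: the angle in terms of the radius.** Let
$$F(z)=\frac z{p(z)}=cz+\int\frac z{z-u}\,d\nu(u).$$
By Step 1, $F(z_t)\sim S_t/b$. For $|z|=R$,
$$\frac z{z-u}-\frac R{R+|u|}=\frac{|u|(z\pm R)}{(z-u)(R+|u|)}, \tag{9}$$
with the minus sign for $u\le0$ and the plus sign for $u>0$.

For $u\le0$ and $z=z_t$ with $x_t>0$, the modulus of (9) is at most $\theta_tR_t/(R_t+|u|)$. Also $c|z_t-R_t|\le\theta_tcR_t$. On $(0,\infty)$ the measure $\nu$ is finite, so dominated convergence gives
$$\int_{(0,\infty)}\Big(\frac{R_t}{|z_t-u|}+\frac{R_t}{R_t+u}\Big)d\nu(u)=o(S_t).$$
Thus $|F(z_t)-W_t|\le\theta_tW_t+o(S_t)$, and hence
$$F(z_t)\sim W_t,\qquad S_t\sim bW_t. \tag{10}$$
In particular $W(R)\to\infty$.

**Step 3: continuous time.** Integrating (R) and the definition of $W$ gives
$$\Lambda(R_t)-\operatorname{Re}H(z_t)=\text{const}+c(R_t-x_t)+\int\log\frac{R_t+|u|}{|z_t-u|}\,d\nu(u).$$
The integrand is nonnegative. For $u\le0$ and large $t$ it is at most
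$$\frac{R_t-x_t}{x_t+|u|}\le C\theta_t^2\frac{R_t}{R_t+|u|}.$$
This part of the integral and the term $c(R_t-x_t)$ are together $O(\theta_t^2W_t)=o(1)$.

For $u>0$ we have $|z_t-u|\ge(R_t+u)\sin(\theta_t/2)$. So the rest of the integral is $O(\log W_t)$. For both kinds of system, then,
$$\operatorname{Re}H(z_t)=\Lambda(R_t)+O(\log W_t). \tag{11}$$
For a flow the left side equals $t$.

**Step 4: discrete time.** For a map we claim that
$$n=\Lambda_d(R_n)+O(\log W_n). \tag{12}$$
All indices in this step are large. The function
$$\kappa(w)=\frac1{\log(1+1/w)}-w$$
is holomorphic in $1/w$ near $1/w=0$. Moreover $\Lambda_d(R)=\Lambda(R)+\int_1^R\kappa(W(r))\,dr/r$.

Put $F_n=F(z_n)$ and $\lambda_n=\int_{I_n}dz/z=\log(1+1/F_n)$. By Steps 1 and 2,
$$\lambda_n\sim1/W_n,\qquad R_{n+1}-R_n\sim x_{n+1}-x_n\sim by_n\sim R_n/W_n. \tag{13}$$
Since $1=(F_n+\kappa(F_n))\lambda_n$, we have the identity
$$1-\big(H(z_{n+1})-H(z_n)\big)=\kappa(F_n)\lambda_n-\int_{I_n}(F(z)-F_n)\frac{dz}z. \tag{14}$$

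Define
$$B_n=c+\int\frac{|u|\,d\nu(u)}{|z_n-u|^2}.$$
By (6), $|F'|\le CB_n$ on $I_n$. So the integral in (14) is $O(y_nB_n/W_n)$.

By (9), $|F_n-W_n|\le2R_nB_n$. Also, for $r\ge R_n$,
$$W'(r)=c+\int\frac{|u|\,d\nu(u)}{(r+|u|)^2}\le B_n.$$
Hence, for $R_n\le r\le R_{n+1}$,
$$|\kappa(F_n)-\kappa(W(r))|\le CR_nB_n/W_n^2\le Cy_nB_n/W_n.$$
Taking real parts in (14) gives
$$1-(t_{n+1}-t_n)=\int_{R_n}^{R_{n+1}}\kappa(W(r))\frac{dr}r+O\Big(\frac{y_nB_n}{W_n}\Big).$$
In view of (11), it remains to prove that $\sum_{j<n}y_jB_j/W_j=O(\log W_n)$. We split $B_j$ into two parts.

The first part consists of $c$ and the integral over $u\notin[R_j/2,2R_j]$. For such $u$ we have $|z_j-u|\ge(R_j+|u|)/3$, so this part is at most $9W'(R_j)$. On $[R_j,2R_j]$ we have $W'\asymp W'(R_j)$ and $W\asymp W_j$. By (13), its contribution to the sum is at most
$$C\sum_{j<n}\int_{R_j}^{R_{j+1}}\frac{W'(r)}{W(r)}\,dr=O(\log W_n).$$

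For the second part, fix $u>0$ and put $Y=u/W(u)$. The indices $j$ with $u/2\le R_j\le2u$ are consecutive. For them, $y_j$, $u/W_j$ and $x_{j+1}-x_j$ are all comparable to $Y$, uniformly in $u$. Summing over these indices,
$$\sum_j\frac{y_ju}{W_j|z_j-u|^2}\le C\sum_j\frac{Y^2}{(x_j-u)^2+Y^2}\le C.$$
Integration against the finite measure $\nu|_{(0,\infty)}$ gives a bounded contribution. This proves (12).

**Step 5: inversion.** Let $\Phi=\Lambda$ for a flow and $\Phi=\Lambda_d$ for a map. We have shown that $t=\Phi(R_t)+o(W_t)$. In both cases $\Phi'(r)\ge W(r)/r$. For $0<\epsilon<1$, the monotonicity of $W$ and of $W(r)/r$ gives
$$\Phi((1+\epsilon)R)-\Phi(R)\ge W(R)\log(1+\epsilon),\qquad \Phi(R)-\Phi((1-\epsilon)R)\ge\epsilon W(R).$$
Hence $\rho(t)\sim R_t$, and so $W(\rho(t))\sim W_t$. Since $e^{2v^o(t)}=R_t$ and $e^{2v^T(t)}\sim2S_t$, (10) completes the proof. ∎

**Proof of Corollary 2.** Since $W\to\infty$, we have $\Lambda_d\sim\Lambda$. Therefore
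$$\frac{e^{2v^T(t)}}t\sim2b\,\frac{W(\rho(t))}{\Lambda(\rho(t))}.$$
Also $\Lambda(R)\ge(1-1/R)W(R)$, so $\limsup W/\Lambda\le1$. The ratio $W/\Lambda$ changes by a factor $1+o(1)$ when $R$ does, and $\rho(n+1)\sim\rho(n)$. So the cluster sets agree in discrete time too.

Karamata's theorem and its converse [BGT, Theorems 1.5.11 and 1.6.1] state that $W(R)/\int_1^RW(r)\,dr/r\to\gamma\in(0,\infty)$ exactly when $W$ is regularly varying of index $\gamma$. This gives the remaining assertions. ∎

## 6. Proof of Theorem 4

Translate $\Omega$ so that $P=0$. By [BCDGZ, §4, in particular Theorem 4.2], the curve
$$\sigma(s)=s+\tfrac i2\big(\delta^+(s)-\delta^-(s)\big),\qquad s\ge1,$$
is a quasi-geodesic of $\Omega$ tending to the Denjoy–Wolff prime end. By the shadowing lemma, in the form [Co1, Proposition 3.6],
$$v^T(t)=\inf_{s\ge1}k_\Omega(t,\sigma(s))+O(1)\qquad(t\ge1). \tag{15}$$
Fix $t\ge1$, and write $\delta=\delta(t)$, $\Delta=\Delta(t)$ and $h=\delta(t+\Delta)\ge\delta$.

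**Upper bound.** By symmetry assume $\delta^+(t)=\Delta$. Then $\Omega$ contains the discs $B(t,\delta)$ and $B(t+i\Delta/2,\Delta/2)$. The segment $[t,t+i\delta/2]$ has hyperbolic length $\frac12\log3$ in the first disc. The segment $[t+i\delta/2,t+i\Delta/2]$ has length at most $\frac12\log(2\Delta/\delta)$ in the second. Their union contains $\sigma(t)$, so
$$k_\Omega(t,\sigma(t))\le\tfrac12\log(6\Delta/\delta).$$

**Lower bound.** We use Ahlfors' length–area method. Since $v^T\ge0$, we may assume $\Delta>8\delta$. The function $\operatorname{Im}\sigma$ is 1-Lipschitz, so for every $s\ge1$,
$$2|\sigma(s)-t|\ge|s-t|+|\operatorname{Im}\sigma(s)|\ge\tfrac12(\Delta-\delta)>\Delta/4.$$

For $\delta<r<\Delta/8$ let $C_r$ be the circle $|w-t|=r$. The complement of $\Omega$ contains the leftward ray from each of its points, so it meets $C_r$. We claim that every arc of $C_r\cap\Omega$ has angle at most
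$$\Theta(r)=\begin{cases}2\pi,&r\le h,\\ \pi(1+h/r),&r>h.\end{cases}$$
Choose $\zeta\notin\Omega$ with $|\zeta-t-\Delta|=h$. If $h<r<\Delta/8$, then $\operatorname{Re}\zeta>t+r$ and $|\operatorname{Im}\zeta|\le h$. The leftward ray from $\zeta$ cuts $C_r$ into two arcs, each of angle at most $\pi+2\arcsin(h/r)\le\Theta(r)$. This proves the claim.

Fix $s$ and put $\ell=k_\Omega(t,\sigma(s))$. Let $g$ map $\Omega$ conformally onto the strip $|\operatorname{Im}w|<\pi/2$, with $g(t)=0$ and $g(\sigma(s))=2\ell$. For each $r\in(\delta,\Delta/8)$, some arc of $C_r\cap\Omega$ meets $g^{-1}([0,2\ell])$. Its image leaves every compact subset of the strip in both directions. So that image has length at least $\pi$ inside the rectangle
$$E=(-\pi/2,\,2\ell+\pi/2)\times(-\pi/2,\pi/2).$$
By Cauchy–Schwarz,
$$\frac{\pi^2}{r\Theta(r)}\le\int_{C_r\cap g^{-1}(E)}|g'(w)|^2\,|dw|.$$
Integrate in $r$. The area of $E$ is $\pi(2\ell+\pi)$, and $\pi/\Theta(r)\ge1-h/r$ for $r>h$. Hence
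$$2\ell+\pi\ge\int_\delta^{\Delta/8}\frac\pi{\Theta(r)}\frac{dr}r\ge\log\frac\Delta{8\delta}-\frac12\log\frac h\delta-1.$$
Together with (15), this proves (2).

**The remaining assertions.** Since $\Delta(t)\le t$, we have $h\le\delta(2t)$. If $b>0$, then $\Omega$ lies in a horizontal half-plane, so $\delta\asymp1$ on $[1,\infty)$. In general,
$$\int_1^X\log\frac{\delta(2t)}{\delta(t)}\frac{dt}t=\Big(\int_X^{2X}-\int_1^2\Big)\log\delta(t)\,\frac{dt}t\le\log2\cdot\log\frac{2X}{\delta(1)},$$
which gives (3).

For a map, Theorem 3 and Schwarz–Pick show that $k(z_n,\psi_{t_n}(i))$ is bounded for large $n$. So $v^T(n)$ differs by $O(1)$ from the tangential speed of the flow at time $t_n$. ∎

## 7. Proof of Corollary 5

The case of a real constant $p$ is immediate, so we exclude it and take $P=0$. If $b>0$, Theorem 4 gives
$$v^T(t)=\tfrac12\log\Delta(t)+O(1), \tag{16}$$
with $\Delta(t_n)$ on the right for a map. Recall that $t_{n+1}-t_n\to1$.

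**(a)** By Theorem 1(a), the condition $b>0$ is necessary. Assume it. After a reflection, $\operatorname{Im}w$ is bounded below on $\Omega$, so $\delta^-$ is bounded. By (16), $v^T(t)=\frac12\log t+O(1)$ exactly when $\liminf\delta^+(t)/t>0$. This holds exactly when, for some $\xi_0,\epsilon>0$,
$$\{\xi+i\eta:\xi>\xi_0,\ 0\le\eta<\epsilon\xi\}\subset\Omega. \tag{17}$$
The set in (17) contains a sector.

Conversely, a sector in $\Omega$ contains a ray $w_0+e^{i\vartheta}[0,\infty)$ with $0<\vartheta<\pi$. Join $1$ to $w_0$ by a path in $\Omega$. The right translates of the path and the ray cover a set of the form (17).

**(b)** If $b>0$, then $v^T\to\infty$ by Section 5. So (16) shows that $v^T$ has the stated form. For a map, interpolate the values $\Delta(t_n)$ linearly for large $n$.

Conversely, let $L$ have Lipschitz constant $K$, and take
$$\Omega=\{\xi+i\eta:\xi>0,\ -1<\eta<L(\xi)\}.$$
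Its left translates fill a half-plane, so it defines a parabolic semigroup of positive step. For $t\ge1$ we have $\delta^-(t)=1$ and
$$\min\{t,L(t)/(1+K)\}\le\delta^+(t)\le L(t).$$
Since $L(t)=O(t)$, we get $\Delta\asymp L$, and (16) applies. The time-one map gives a discrete example.

**(c)** Choose an increasing, concave, unbounded function $M:[0,\infty)\to[1,\infty)$ with $\log M(t)=o(\omega(t))$. Take
$$\Omega=\{\xi+i\eta:\xi>0,\ \eta>-M(\xi)\}.$$
Its left translates fill the plane, so the step is zero. Here $\Delta(t)=t$, $\delta(t)\le M(t)$ and $\delta(2t)\le2M(t)$. By (2),
$$v^T(t)\ge\tfrac12\log t-\tfrac12\log M(t)-C\ge\tfrac12\log t-\omega(t)$$
for all large $t$. ∎
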